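\documentclass[11pt]{amsart}

\allowdisplaybreaks
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{A short derivation of the transient solution of the Erlang A model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of customers in the Erlang A model, the $M/M/m+M$ queue with
impatient customers, is a birth-death process with piecewise linear death
rates. Knessl and van Leeuwaarden expressed the Laplace transforms of its
time-dependent distribution and its first passage times through four contour
integrals. We give a short proof of their formulas, for all parameters and
initial states. The four functions are written as moments of a weight on the
intervals $(0,1)$ and $(1,\infty)$. Their Wronskian is then a double integral,
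which one substitution splits into two Gamma integrals, and every case of the
transient solution is read off from a single product formula. No asymptotic
analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Callers who are kept on hold eventually hang up, and a queueing model that
ignores this can badly misjudge how many servers are needed. The Erlang A
model, or $M/M/m+M$ queue, is the basic Markovian model of such impatience.
Garnett et al.~\cite{GMR} describe its use in call center design, and
Ward~\cite{Ward} surveys its diffusion approximations.

Customers arrive in a Poisson stream of rate $\lambda$, each of $m$ exponential
servers works at rate $\mu$, and each waiting customer leaves at rate $\eta$.
The number $N(t)$ of customers present is a birth-death process. Its stationary
distribution is elementary, but its time-dependent behavior was long regarded
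as intractable. Knessl and van Leeuwaarden found the Laplace transform of
$\Prob[N(t)=n]$ for every initial state \cite[Theorems 1 and 2]{KL}, following
an outline in \cite[Appendix D]{LK}, and also the transform of the first
passage time to a level above $m$ \cite[Theorem 3]{KL}. Our purpose is to give
a simpler proof of these three theorems.

The general theory of birth-death processes goes back to Karlin and
McGregor~\cite{KM}, and it predicts the shape of the answer. The Green's
function of a three-term recurrence is a product of two solutions divided by
their Wronskian (see, e.g., \cite{Teschl}), and the transform of an upward
passage time is a ratio of two values of one solution (see van
Doorn~\cite{vD}). Fralix et al.~\cite{FLB} take a probabilistic route, using
factorization identities to reduce transient distributions to hitting time
transforms. They treat the $M/M/m$ queue and observe that queues with reneging
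decompose similarly. On either route, the work specific to the model is to
identify the solution that decays at infinity and to evaluate the normalization.
In \cite{KL} both are done by expanding contour integrals as $n\to\infty$. The
formulas are then assembled by solving three linear systems, in four, four and
three unknowns, with the initial states $0$ and $m$ handled separately. One
could replace the expansions by quoted facts about Kummer's functions
\cite[Chapter 13]{NIST}, but that relocates the analysis without removing it.

We remove it by working with the moments of $e^{-ax}|1-x|^{s-1}$ over $(0,1)$
and over $(1,\infty)$. One integration by parts gives the recurrence both below
and above $m$. The required decay is immediate, because moments over $(0,1)$
are bounded. The Wronskian is computed exactly, at a fixed index, by the
substitution $(x,y)\mapsto((x-1)(1-y),xy)$. Finally, we let the lower and upper
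ranges overlap in the two states $m-1$ and $m$, so that all matching reduces to
Cramer's rule in the plane and does not involve the initial state. The only
special function fact used is Euler's integral for $\Gamma$. The proof also
shows that the decaying solution is the probabilistic one and that the
denominators do not vanish, two points left implicit in \cite{KL}.

The tools themselves are classical. The product and ratio formulas are those
just mentioned. The moments are the usual integrals for Kummer's functions
\cite[Section 13.4]{NIST}, and integrals of this kind describe hitting times of
the $M/M/\infty$ queue \cite[Chapter 6]{Robert}. The substitution is a
two-variable, confluent form of the one behind the Dixon--Anderson integral
\cite{Dixon,Anderson}; see \cite{FW} for its history and for the determinant
form due to Varchenko. Our contribution is to combine them into the proof
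below, which quotes none of these results.

Section~\ref{sec2} treats the transient distribution, and its
Theorem~\ref{thm1} contains Theorems 1 and 2 of \cite{KL}. Section~\ref{sec3}
treats first passage times, and its Theorem~\ref{thm2} is Theorem 3 of
\cite{KL}. Each section ends with the special cases $\eta=1$ and $\eta=0$.

\section{Transient distribution}\label{sec2}

Choose the unit of time so that $\mu=1$, and write $\rho$ for the arrival rate.
Throughout, $m\geqslant1$, $\rho>0$, $\eta>0$ and $\Ree\theta>0$. The death
rate is $d_n=n$ for $n\leqslant m$ and $d_n=m+(n-m)\eta$ for $n\geqslant m$.
We want to find
\[
\widehat P_n=\int_0^\infty e^{-\theta t}\,\Prob[N(t)=n\mid N(0)=n_0]\,dt .
\]
For a sequence $X=(X_n)_{n\geqslant0}$, with the convention $X_{-1}=0$, put
\[
(LX)_n=(\rho+\theta+d_n)X_n-\rho X_{n-1}-d_{n+1}X_{n+1}.
\]
Transforming the forward Kolmogorov equations, and using that probabilities sum
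to one, we have
\begin{equation}\label{forward}
(L\widehat P)_n=\delta(n,n_0),\qquad
\sum_{n\geqslant0}|\widehat P_n|\leqslant\frac1{\Ree\theta},
\end{equation}
where $\delta$ is the Kronecker delta. We shall also use the weights
$\pi_n=\rho^n/(d_1\cdots d_n)$, for which
\begin{equation}\label{pi}
\frac{\pi_m}{\pi_n}=\frac{n!}{m!}\,\rho^{m-n}\quad(n\leqslant m),\qquad
\frac{\pi_m}{\pi_n}=\Big(\frac\rho\eta\Big)^{m-n}\,
\frac{\Gamma(n-m+1+m/\eta)}{\Gamma(1+m/\eta)}\quad(n\geqslant m).
\end{equation}

We begin with the special functions. For $a>0$, $\Ree s>0$ and real $\nu>-1$,
let
\[
w(x)=e^{a(1-x)}|1-x|^{s-1},\qquad
c_\nu=\frac{a^{\nu+s}}{\Gamma(s)\Gamma(\nu+1)},
\]
and consider the absolutely convergent integrals
\begin{equation}\label{moments}
\Phi_\nu=c_\nu\int_1^\infty x^\nu w(x)\,dx,\qquad
\Psi_\nu=c_\nu\int_0^1x^\nu w(x)\,dx .
\end{equation}
We need three properties, in each of which $\nu>0$. First, the function
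$x^\nu(1-x)w(x)$ vanishes at $0$, $1$ and $\infty$, and its derivative is
$[\nu x^{\nu-1}-(a+s+\nu)x^\nu+ax^{\nu+1}]\,w(x)$. Integrating over either
interval and using $\nu c_\nu=ac_{\nu-1}$ gives
\begin{equation}\label{rec}
(a+s+\nu)X_\nu=aX_{\nu-1}+(\nu+1)X_{\nu+1},\qquad X=\Phi\text{ or }\Psi .
\end{equation}
Second, $|\Psi_\nu|\leqslant|c_\nu|\int_0^1|w(x)|\,dx$ and
$c_{\nu+1}/c_\nu=a/(\nu+1)$, so that
\begin{equation}\label{summable}
\sum_{j\geqslant0}|\Psi_{\nu+j}|<\infty .
\end{equation}
Third, the Wronskian is the double integral
\[
\Phi_\nu\Psi_{\nu-1}-\Phi_{\nu-1}\Psi_\nu
=c_\nu c_{\nu-1}\iint_{0<y<1<x}(xy)^{\nu-1}w(x)w(y)\,(x-y)\,dx\,dy .
\]
Substitute $u=(x-1)(1-y)$ and $v=xy$, so that $x+y=1+u+v$ and
$du\,dv=(x-y)\,dx\,dy$. This is a bijection onto the quadrant $u,v>0$. Indeed,
$x$ and $y$ are the roots of $z^2-(1+u+v)z+v$, and for any $u,v>0$ this
polynomial is positive at $0$ and negative at $1$. As
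$w(x)w(y)=e^{a(1-u-v)}u^{s-1}$, the integral factors:
\begin{equation}\label{wronskian}
\Phi_\nu\Psi_{\nu-1}-\Phi_{\nu-1}\Psi_\nu
=c_\nu c_{\nu-1}e^a\int_0^\infty u^{s-1}e^{-au}\,du
\int_0^\infty v^{\nu-1}e^{-av}\,dv=\frac{e^ac_\nu}{a}.
\end{equation}

Now make two choices of the parameters:
\begin{equation}\label{FGHI}
\begin{aligned}
F_n&=\Phi_n,&G_n&=\Psi_n,
&&\text{with }(a,s)=(\rho,\theta),&&n\geqslant0,\\
I_n&=\Phi_{n-m+m/\eta},&\quad H_n&=\Psi_{n-m+m/\eta},
&&\text{with }(a,s)=(\rho/\eta,\theta/\eta),&&n\geqslant m-1.
\end{aligned}
\end{equation}
By \eqref{rec}, $F$ and $G$ solve $(LX)_n=0$ for $1\leqslant n<m$, while $I$
and $H$ solve it for $n\geqslant m$, where $\nu=d_n/\eta$. Euler's integral
gives $F_0=1$ and $F_1=\rho+\theta$, so $(LF)_0=0$ as well. Write
\[
\br XY=X_mY_{m-1}-X_{m-1}Y_m,\qquad \Delta=\br FH .
\]
Then \eqref{wronskian}, with $\nu=m$ and with $\nu=m/\eta$, reads
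\begin{equation}\label{brackets}
\br FG=\frac{e^\rho\rho^{m+\theta-1}}{\Gamma(\theta)\,m!},\qquad
\br IH=\frac{e^{\rho/\eta}(\rho/\eta)^{(m+\theta)/\eta-1}}
{\Gamma(\theta/\eta)\,\Gamma(1+m/\eta)} .
\end{equation}
Neither is zero, so we may continue $F$ upward and $H$ downward by setting
\begin{equation}\label{UV}
\begin{aligned}
U_n&=F_n\quad(0\leqslant n\leqslant m),&\qquad
U_n&=\frac{\Delta I_n+\br IF H_n}{\br IH}\quad(n\geqslant m-1),\\
V_n&=H_n\quad(n\geqslant m-1),&
V_n&=\frac{\Delta G_n+\br HG F_n}{\br FG}\quad(0\leqslant n\leqslant m).
\end{aligned}
\end{equation}
In each line the two expressions agree at $n=m-1$ and $n=m$, by Cramer's rule.
Any three consecutive indices lie within one of the two ranges. Hence
$(LU)_n=0$ for all $n\geqslant0$ and $(LV)_n=0$ for all $n\geqslant1$, and $V$
is absolutely summable by \eqref{summable}.

Let $W_n=d_{n+1}(U_{n+1}V_n-U_nV_{n+1})$. For $n\geqslant1$ the identity
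$V_n(LU)_n-U_n(LV)_n=0$ says that
\[
W_n=\rho\,(U_nV_{n-1}-U_{n-1}V_n)=\frac{\rho}{d_n}\,W_{n-1}.
\]
Thus $W_m=\rho\Delta$, and $W_n=\rho\Delta\pi_n/\pi_m$ for all $n\geqslant0$.
Consider the absolutely summable sequence
\[
K_n=U_kV_\ell,\qquad k=\min\{n,n_0\},\quad\ell=\max\{n,n_0\}.
\]
It is a multiple of $U$ up to $n_0$ and a multiple of $V$ from $n_0$ on, so
$(LK)_n=0$ for $n\neq n_0$. The difference $K-V_{n_0}U$ vanishes up to $n_0$
and equals $-W_{n_0}/d_{n_0+1}$ at $n_0+1$, so $(LK)_{n_0}=W_{n_0}$. By
\eqref{forward}, $X=K-W_{n_0}\widehat P$ is therefore an absolutely summable
solution of $LX=0$.

Such a solution is zero. To see this, add the inequalities
$(\rho+\Ree\theta+d_n)|X_n|\leqslant\rho|X_{n-1}|+d_{n+1}|X_{n+1}|$ for
$0\leqslant n\leqslant j$. They telescope to
\[
d_{j+1}|X_{j+1}|\geqslant\rho|X_j|+\Ree\theta\sum_{n=0}^j|X_n|
\geqslant|X_0|\Ree\theta .
\]
Since $\sum_j1/d_{j+1}=\infty$, summability forces $X_0=0$, and the recurrence
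then gives $X=0$.

So $K=W_{n_0}\widehat P$. For $n_0=0$ the left side is $V$, which is not the
zero sequence because $\br IH\neq0$. It follows that $\Delta\neq0$, and that
\begin{equation}\label{product}
\widehat P_n=\frac{\pi_m}{\rho\,\pi_{n_0}}\,\frac{U_kV_\ell}{\Delta}
\qquad\text{for all }n,n_0\geqslant0 .
\end{equation}
Inserting \eqref{UV}, and taking the constants from \eqref{pi} and
\eqref{brackets}, we have proved the following.

\begin{theorem}[Knessl and van Leeuwaarden]\label{thm1}
Let $n,n_0\geqslant0$ and $\Ree\theta>0$, and put $k=\min\{n,n_0\}$ and
$\ell=\max\{n,n_0\}$. Then $\Delta=F_mH_{m-1}-H_mF_{m-1}$ is nonzero. If
$k\leqslant m\leqslant\ell$, then
\begin{equation}\label{across}
\widehat P_n=\frac{\pi_m}{\rho\,\pi_{n_0}}\,\frac{F_kH_\ell}{\Delta},
\end{equation}
with $\pi_m/\pi_{n_0}$ as in \eqref{pi}. If $\ell\leqslant m$, then
\begin{equation}\label{below}
\widehat P_n=\frac{n_0!\,\Gamma(\theta)e^{-\rho}}{\rho^{n_0+\theta}}\,
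F_k\left[G_\ell+\frac{H_mG_{m-1}-G_mH_{m-1}}{\Delta}\,F_\ell\right].
\end{equation}
If $k\geqslant m$, then
\begin{multline}\label{above}
\widehat P_n=\frac{e^{-\rho/\eta}}{\rho}
\Big(\frac\eta\rho\Big)^{n_0-m-1+\frac{\theta+m}\eta}\,
\Gamma\Big(\frac\theta\eta\Big)\,\Gamma\Big(n_0-m+1+\frac m\eta\Big)\\
\times\left[I_k+\frac{I_mF_{m-1}-I_{m-1}F_m}{\Delta}\,H_k\right]H_\ell .
\end{multline}
The functions $F_n,G_n,H_n,I_n$ are defined by \eqref{FGHI}, where $\Phi$ and
$\Psi$ are the real integrals \eqref{moments} or, equivalently, the contour
integrals \eqref{contour} below.
\end{theorem}

For $n_0\leqslant m$ these are the three formulas of \cite[Theorem 1]{KL}, and
for $n_0\geqslant m$ they are the three formulas of \cite[Theorem 2]{KL}. It
remains to check that our four functions are the ones used there, that is,
\begin{equation}\label{contour}
\Psi_\nu=\frac1{2\pi i}\int_{C_1}\frac{e^{az}\,dz}{z^{\nu+1}(z-1)^s},\qquad
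\Phi_\nu=\frac1{2\pi i}\int_{C_2}\frac{e^{az}\,dz}{z^{\nu+1}(1-z)^s}.
\end{equation}
All powers are principal. The contours start and end at $-\infty$ and run
counterclockwise, $C_1$ around the cut $(-\infty,1]$, and $C_2$ around
$(-\infty,0]$ without meeting $[1,\infty)$. For integer $\nu$ the contour $C_2$
closes up to a small circle about $0$, which is how $F_n$ is written in
\cite{KL}.

Putting $\xi=a(1-x)$ in \eqref{moments} exhibits $\Psi_\nu$ and $\Phi_\nu$ as
the convolutions $(f*g_+)(a)$ and $(f*g_-)(a)$, where
\[
f(\xi)=\frac{\xi^\nu}{\Gamma(\nu+1)}\,\mathbf 1_{\{\xi>0\}},\qquad
g_\pm(\xi)=\frac{e^\xi|\xi|^{s-1}}{\Gamma(s)}\,\mathbf 1_{\{\pm\xi>0\}} .
\]
The two-sided Laplace transforms of $f$, $g_+$ and $g_-$ are $z^{-\nu-1}$,
$(z-1)^{-s}$ and $(1-z)^{-s}$. They converge absolutely for $\Ree z>0$,
$\Ree z>1$ and $\Ree z<1$, respectively. The Laplace inversion formula holds,
as a principal value along any vertical line of absolute convergence, at every
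point where the function is differentiable, and \eqref{moments} is smooth in
$a>0$. This gives \eqref{contour} with the lines $\Ree z=2$ and $\Ree z=1/2$ in
place of $C_1$ and $C_2$. The factor multiplying $e^{az}$ is
$O(|z|^{-\nu-1-\Ree s})$ and so tends to zero uniformly. By Jordan's lemma the
lines can be bent to the left into $C_1$ and $C_2$, which proves
\eqref{contour}.

Two special cases can be read off. For $\eta=1$, the $M/M/\infty$ queue, we have
$U=F$ and $V=G$, and so
$\widehat P_n=n_0!\,\Gamma(\theta)e^{-\rho}\rho^{-n_0-\theta}F_kG_\ell$. For
$\eta=0$, the $M/M/m$ queue, no limit has to be taken. Given $\theta>0$, let
$0<A<1<B$ be the roots of $mz^2-(\rho+\theta+m)z+\rho$, and put $H_n=A^{n-m}$
and $I_n=B^{n-m}$. These solve $(LX)_n=0$ for $n\geqslant m$, the sequence $H$
is summable, and $\br IH=1/A-1/B\neq0$. Nothing else about $H$ and $I$ was used
in passing from \eqref{UV} to \eqref{product}, so \eqref{product} holds as it
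stands.

\section{First passage times}\label{sec3}

Fix a level $n_*>m$, let $\tau=\min\{t\geqslant0\colon N(t)=n_*\}$, and put
$\widehat Q_n=E[e^{-\theta\tau}\mid N(0)=n]$ for $0\leqslant n\leqslant n_*$.
Then $\widehat Q_{n_*}=1$, and conditioning on the first jump gives
\[
(\rho+\theta+d_n)\widehat Q_n=\rho\,\widehat Q_{n+1}+d_n\widehat Q_{n-1},
\qquad0\leqslant n<n_*,
\]
the last term being absent when $n=0$. As $\rho\pi_n=d_{n+1}\pi_{n+1}$, this
says that $X_n=\pi_n\widehat Q_n$ satisfies $(LX)_n=0$ for $0\leqslant n<n_*$.
These equations determine $X$ from $X_0$, so $X_n=X_0U_n$ for
$n\leqslant n_*$. Setting $n=n_*$ shows that $U_{n_*}\neq0$ and that
\begin{equation}\label{ratio}
\widehat Q_n=\frac{\pi_{n_*}}{\pi_n}\,\frac{U_n}{U_{n_*}},
\qquad0\leqslant n\leqslant n_* .
\end{equation}

In \cite{KL} the answer is written with the indices $m,m+1$ in place of
$m-1,m$. Eliminating the index $m-1$ by \eqref{rec} gives, for $Y=H$ or $I$,
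\[
\rho\br FY=(m+1)F_{m+1}Y_m-(m+\eta)F_mY_{m+1}.
\]
For $n\geqslant m$, \eqref{UV} therefore becomes $\rho\br IH U_n=D_n$, where
\begin{equation}\label{D}
D_n=(m+\eta)(H_nI_{m+1}-I_nH_{m+1})F_m+(m+1)(H_mI_n-H_nI_m)F_{m+1}.
\end{equation}
With \eqref{pi} and \eqref{brackets}, the ratio \eqref{ratio} takes the
following form.

\begin{theorem}[Knessl and van Leeuwaarden]\label{thm2}
Let $n_*>m$ and $\Ree\theta>0$, and let $D_n$ be as in \eqref{D}. Then
$D_{n_*}\neq0$. For $0\leqslant n\leqslant m$,
\begin{equation}
\widehat Q_n=\rho^{n_*-n}\,\frac{n!}{m!}\,\eta^{m-n_*+1}
\Big(\frac\rho\eta\Big)^{\frac{m+\theta}\eta}
\frac{e^{\rho/\eta}}{\Gamma(\theta/\eta)\,\Gamma(n_*-m+1+m/\eta)}\,
\frac{F_n}{D_{n_*}},
\end{equation}
and for $m\leqslant n\leqslant n_*$,
\begin{equation}
\widehat Q_n=\Big(\frac\rho\eta\Big)^{n_*-n}\,
\frac{\Gamma(n-m+1+m/\eta)}{\Gamma(n_*-m+1+m/\eta)}\,\frac{D_n}{D_{n_*}} .
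\end{equation}
\end{theorem}

For $\eta=1$, formula \eqref{ratio} reduces to
$\widehat Q_n=\rho^{n_*-n}\,n!\,F_n/(n_*!\,F_{n_*})$. It also holds for
$\eta=0$ and $\theta>0$, with $U$ built from the geometric sequences $H$ and
$I$ given at the end of Section~\ref{sec2}.

\end{document}
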